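\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsthm,amsmath,amssymb,hyperref}

\newtheorem{defn}{Definition}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}{Lemma}[section]
\newtheorem{rmk}{Remark}[section]
\newtheorem{exm}{Example}[section]
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Var}{\mathrm{Var}}

\begin{document}

\title{Bonferroni-type variance bounds:\\
\large the optimal form of Papathanasiou's expansion for arbitrary target distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The expansions of Papathanasiou and of Ernst, Reinert and Swan enclose $\Var[g(X)]$ between the partial sums of an alternating series $T_1-T_2+\cdots$, where $T_k$ is a weighted integral of $(g^{(k)})^2$. For every $n$ we find the best possible bounds on the variance in terms of $T_1,\dots,T_n$. They hold for every target distribution (continuous, discrete or multivariate) and improve on the partial sums from order three onwards. They converge under a sharp Carleman-type condition, even when the series diverges. These bounds are the case $s=0$ of a scale indexed by $s\in[0,\infty]$. Among laws determined by their moments, the bounds of index $s$ hold exactly for the means of Dirichlet processes of total mass $s$, and those of index $\infty$ exactly for the extended generalized gamma convolutions. All log-concave densities satisfy the bounds of index $1$, and this index is optimal.
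\end{abstract}

\section{Introduction}

Chernoff's inequality $\Var[g(Z)]\le\E[g'(Z)^2]$ for a standard normal $Z$ is the first of an infinite sequence of alternating bounds, and such a sequence exists for any target distribution. Building on \cite{Pap,APP}, Ernst, Reinert and Swan \cite[Theorem 4.1]{ERS} proved for continuous and discrete $X$ that
\begin{equation}\label{eq:ers}
\Var[g(X)]=\sum_{k=1}^n(-1)^{k-1}T_k+(-1)^nR_n,\qquad R_n\ge0 .
\end{equation}
In the basic form of their result $T_k=\E[\Gamma_k(X)g^{(k)}(X)^2]$, where $\Gamma_1$ is the Stein kernel of $X$ and the $\Gamma_k$ are explicit higher order weights. Since $R_{n-1}+R_n=T_n$, these bounds converge only if $T_n\to0$. This fails for very simple functions (Example~\ref{ex:exp}). We determine everything that the numbers $T_1,\dots,T_n$ imply about the variance.

\subsection{The Gaussian case}

If $g$ has coefficients $a_j$ in the orthonormal Hermite basis, then
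\begin{equation}\label{eq:gauss}
\Var[g(Z)]=\sum_{j\ge1}a_j^2,\qquad T_k=\frac{\E[g^{(k)}(Z)^2]}{k!}=\sum_{j\ge1}\binom jk a_j^2 .
\end{equation}
So the $T_k$ are the binomial moments of a positive measure on the integers, the variance is its mass, and \eqref{eq:ers} is the family of Bonferroni inequalities. These are known not to be optimal. For instance, the inequality of Dawson and Sankoff \cite{DS} gives
\begin{equation}\label{eq:ds}
\Var[g(Z)]\ge\frac{2T_1}{i+1}-\frac{2T_2}{i(i+1)},\qquad i=1,2,\dots,
\end{equation}
whereas \eqref{eq:ers} contains only the case $i=1$.

For a general target, the orthogonal polynomials of $X$ do not diagonalize the forms $T_k$. We show that a representation like \eqref{eq:gauss} exists nevertheless. At order three it gives, for \emph{every} target,
\begin{equation}\label{eq:three}
\Var[g(X)]\le T_1-\frac{4T_2}{i^2}+\frac{12T_3}{i^2(i^2-1)},\qquad i=2,3,\dots,
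\end{equation}
and \eqref{eq:ers} is the case $i=2$. For every \emph{log-concave} target there is a gain already at order two:
\begin{equation}\label{eq:lc}
\Var[g(X)]\ge\frac{T_1^2}{T_1+4T_2},
\end{equation}
where the constant $4$ is sharp. Inequality \eqref{eq:ds} itself holds for the whole of Thorin's class, which contains the Laplace, logistic and lognormal laws.

\subsection{Some references}

Expansion \eqref{eq:ers} originates in \cite{Pap}, and its lattice version in \cite{APP}. The two are unified in \cite{ERS}, which also allows auxiliary monotone functions $h_k$, and a matrix form is given in \cite{ERS2}. For Gaussian and semigroup versions see \cite{HK,HPA,Le}, and for functions of independent variables see \cite{DH}.

The closest improvements of \eqref{eq:ers} that we know of are those of Afendras and Papadatos \cite{AP} and Afendras \cite{Af}. They treat the normal, gamma and beta laws, for which the analogue of \eqref{eq:gauss} is Parseval's identity; discrete counterparts are in \cite{ABP}. Afendras interpolates at a block of consecutive eigenvalues and uses the first Fourier coefficients of $g$ as additional data. We use the same interpolation idea, for general targets and with no additional data.

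Optimal Bonferroni inequalities were developed in \cite{DS,Kw,Pr}. Lemma~\ref{lma:principal} is the form that this theory, and that of principal representations \cite{KS}, takes for our nodes. For Dirichlet means and the Markov--Krein correspondence we refer to \cite{CR,Ke,LP,Me}, and for Thorin's class to \cite{Bo}. The chaos decomposition of the Dirichlet process is due to Peccati \cite{Pe}; its Poincar\'e inequality is in \cite{St,LaP}.

\subsection{Outline of the paper and main results}

Section~\ref{sec:defs} introduces classes of targets $\D_s$, $0\le s\le\infty$, and linear combinations $S_J$ of the $T_k$. The class $\D_0$ consists of all laws. Section~\ref{sec:rep} proves the analogue of \eqref{eq:gauss} for each class. The main result is Theorem~\ref{thm:main}: the $S_J$ bound the variance, and no better bounds hold on $\D_s$. Theorem~\ref{thm:conv} treats convergence as $n\to\infty$. Theorem~\ref{thm:char} shows that the bounds of index $s$ characterize $\D_s$ up to equality of moments, and Theorem~\ref{thm:lc} deals with log-concave targets. Optimality always refers to a class of targets; an individual member may satisfy further inequalities.

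\section{Weights, nodes and classes of targets}\label{sec:defs}

Let $X$ be a non-constant real random variable, let $X_1,X_2$ be independent copies of $X$, and let $I$ be the smallest interval with $\PP(X\in I)=1$. For $k\ge1$ put
\[
A_k(x)=\frac{\E[(x-X)^{k-1}\I_{[X<x]}]}{(k-1)!},\qquad
B_k(x)=\frac{\E[(X-x)^{k-1}\I_{[X>x]}]}{(k-1)!}.
\]
These are the iterated integrals of the two tails of $X$.

\begin{defn}[Weights and terms]
The weights of $X$ and the terms of $g$ are
\begin{equation}\label{eq:T}
\gamma_k=A_{k+1}B_k+A_kB_{k+1},\qquad T_k=T_k(g)=\int_I g^{(k)}(x)^2\gamma_k(x)\,dx .
\end{equation}
We write $g\in\mathcal H^n$ if $g$ is continuous on $I$, $g^{(n-1)}$ is locally absolutely continuous in the interior of $I$, and $T_1,\dots,T_n$ are finite.
\end{defn}

The weight $\gamma_k$ is finite when $\E|X|^k<\infty$. If $X$ has density $p$, then $\gamma_k/p$ is the weight $\Gamma_k$ of \cite{ERS}. With $u(t)=g(X_1+t(X_2-X_1))$, a change of variables gives
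\begin{equation}\label{eq:segment}
T_k=\frac1{2\,k!(k-1)!}\,\E\int_0^1(t(1-t))^{k-1}u^{(k)}(t)^2\,dt .
\end{equation}
In particular the terms of a polynomial $g$ are polynomials in the moments of $X$.

We use the same notation in two further settings. For a random \emph{vector} $X$ in $\R^d$ and $g\in C^n(\R^d)$, we take \eqref{eq:segment} as the definition of $T_k$. In the \emph{lattice} setting $X$ is integer valued, $\Delta$ is the forward difference, and, with $N=X_2-X_1$,
\begin{equation}\label{eq:lattice}
T_k=\E\bigg[\frac{N\,\I_{[N>0]}}{k!(k-1)!}\sum_{x=0}^{N-k}w_{k-1}(x)\big(\Delta^kg(X_1+x)\big)^2\bigg],
\quad w_r(x)=\prod_{i=1}^r(x+i)(N-x-i).
\end{equation}
These are the terms of the discrete expansions in \cite{APP,ERS}. In both settings, $g\in\mathcal H^n$ means that $T_1,\dots,T_n$ are finite.

\begin{defn}[Classes of targets]
The class $\D_0$ consists of all laws. For $0<s<\infty$, $\D_s$ consists of the laws of
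\[
X=\int y\,P(dy),
\]
where $\alpha$ is a probability measure on $\R$ with $\int y^2d\alpha<\infty$ and $P$ is a Dirichlet process with parameter $s\alpha$. The class $\D_\infty$ consists of the laws of
\[
X=c+\sigma Z+\int y\,(G-\alpha)(dy).
\]
Here $\alpha$ is a measure on $\R\setminus\{0\}$ with $\int y^2d\alpha<\infty$, $G$ is an independently scattered random measure with $G(E)\sim\mathrm{Gamma}(\alpha(E),1)$, and $Z$ is an independent standard normal variable.
\end{defn}

The classes are invariant under affine maps. The law $\mathrm{Beta}(a,b)$ belongs to $\D_{a+b}$. The class $\D_\infty$ is the finite variance part of Thorin's class of extended generalized gamma convolutions \cite{Bo}.

\begin{defn}[Nodes]
For $j\ge0$ let $\lambda_j=j(j+s-1)$ if $s<\infty$, and $\lambda_j=j$ if $s=\infty$. Put
\[
v_1=1,\qquad v_j=\frac{\lambda_1}{\lambda_j}\quad(j\ge2),\qquad
b_k(x)=\prod_{i=1}^{k-1}\frac{x-\lambda_i}{\lambda_{i+1}}\quad(k\ge1).
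\]
For a sequence $m=(m_j)_{j\ge1}$ we write $V(m)=\sum_jv_jm_j$ and $t_k(m)=\sum_jb_k(\lambda_j)m_j$.
\end{defn}

Note that $b_k(\lambda_j)$ is zero for $1\le j<k$ and positive for $j\ge k$.

\begin{defn}[Bounds of index $s$]
For a finite set $J$ of positive integers, define coefficients $c_k(J)$ and a sum $S_J$ by
\[
q_J(x):=\frac{\lambda_1}{x}\bigg(1-\prod_{i\in J}\Big(1-\frac x{\lambda_i}\Big)\bigg)=\sum_{k=1}^{|J|}c_k(J)b_k(x),
\qquad S_J=\sum_{k=1}^{|J|}c_k(J)T_k .
\]
For $s=0$ we use the limit as $s\downarrow0$: $q_J(x)=\prod_{i\in J\setminus\{1\}}(1-x/\lambda_i)$ if $1\in J$, and $q_J=0$ otherwise. Call $J$ \emph{admissible} if $\prod_{i\in J}(j-i)\ge0$ for all integers $j\ge1$. Taking $J$ admissible with $|J|\le n$, set
\[
L_n=\sup_{|J|\ \mathrm{even}}S_J,\qquad U_n=\inf_{|J|\ \mathrm{odd}}S_J .
\]
\end{defn}

Disjoint unions of pairs $\{i,i+1\}$, with or without the point $1$ added, are admissible. Adding to an admissible set the smallest positive integer that it omits gives another admissible set. For $s>0$ we have
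\begin{equation}\label{eq:error}
(-1)^{|J|}\big(v_j-q_J(\lambda_j)\big)=v_j\prod_{i\in J}\Big(\frac{\lambda_j}{\lambda_i}-1\Big),
\qquad (-1)^{|J|-1}c_{|J|}(J)\ge0 .
\end{equation}
The first expression vanishes for $j\in J$, and it is non-negative for all $j$ if $J$ is admissible. By continuity, these two facts and the sign of $c_{|J|}(J)$ persist at $s=0$. Finally $q_{\{1,\dots,n\}}-q_{\{1,\dots,n-1\}}=(-1)^{n-1}b_n$, so for every $s$
\begin{equation}\label{eq:partial}
S_{\{1,\dots,n\}}=T_1-T_2+\dots+(-1)^{n-1}T_n .
\end{equation}

\section{Spectral representations of Papathanasiou's terms}\label{sec:rep}

For arbitrary targets we diagonalize on the segment joining $X_1$ and $X_2$.

\begin{lma}[Representation for arbitrary targets]\label{lma:zero}
Let $s=0$ and $g\in\mathcal H^n$, in the real, vector or lattice setting. There is a sequence $m\ge0$ with $\Var[g(X)]=V(m)$ and $T_k=t_k(m)$ for $k\le n$.
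\end{lma}

\begin{proof}
Let $p_0,p_1,\dots$ be the orthonormal Legendre polynomials on $[0,1]$. Suppose that $f^{(r-1)}$ is locally absolutely continuous and that the left side below is finite. Then $f\in L^2$ and
\begin{equation}\label{eq:legendre}
\int_0^1(t(1-t))^rf^{(r)}(t)^2dt=\sum_{j\ge1}\beta_j^2\prod_{i=1}^r(\lambda_j-\lambda_i),\qquad\beta_j=\int_0^1fp_{j-1}.
\end{equation}
This is \cite[Lemma 3.1]{AP} for the uniform law. Apply it to $f=u'$ with $r=k-1$, and put $m_j=\frac12\E[\beta_j^2]$. Since $\lambda_2\cdots\lambda_k=k!(k-1)!$, formula \eqref{eq:segment} becomes $T_k=t_k(m)$. Also
\[
V(m)=m_1=\tfrac12\E[(g(X_2)-g(X_1))^2]=\Var[g(X)].
\]

In the lattice setting, identify functions on $\{0,\dots,N-1\}$ with polynomials of degree less than $N$, and let $\nabla$ be the backward difference. The polynomial $w_r$ vanishes at $-r,\dots,-1$ and at $N-r,\dots,N-1$. Summation by parts therefore shows that $f\mapsto(-\nabla)^r(w_r\Delta^rf)$ is the symmetric operator associated with the form $\sum_{x=0}^{N-1-r}w_r(\Delta^rf)^2$. It maps $x^{j-1}$ to $\prod_{i=1}^r(\lambda_j-\lambda_i)x^{j-1}$ plus terms of lower degree. So the form equals the sum in \eqref{eq:legendre}, where the $\beta_j$ are now the coefficients of $f$ in the orthonormal polynomials of the counting measure. Take $f(x)=\Delta g(X_1+x)$ and $m_j=\E[N\I_{[N>0]}\beta_j^2]$, and note that $N\beta_1^2=(g(X_2)-g(X_1))^2$.
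\end{proof}

For $s>0$ we diagonalize on the space that carries the Dirichlet or gamma process, beginning in finite dimension. If $s<\infty$, let $\xi\in\R^r$ be a Dirichlet vector whose parameters sum to $s$, with its last coordinate removed. If $s=\infty$, let $\xi$ have independent coordinates, each standard normal or gamma of unit scale. Let $H_j$ be the space of polynomials in $\xi$ of degree at most $j$ that are orthogonal to all polynomials of degree less than $j$. Let $\Pi_j$ be the orthogonal projection onto $H_j$.

\begin{lma}[Representation in finite dimension]\label{lma:finite}
Let $X=y_0+y\cdot\xi$, let $g$ be a polynomial, and put
\begin{equation}\label{eq:m}
m_j=\|\Pi_jg(X)\|_2^2/v_j .
\end{equation}
Then $\Var[g(X)]=V(m)$ and $T_k=t_k(m)$ for all $k$.
\end{lma}

\begin{proof}
The first claim is Parseval's identity. For the second we use a factorization modelled on that of the covariant Cauchy--Riemann operators in \cite{EP}.

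If $s<\infty$, let $\tau_{ij}(x)=(x_i\delta_{ij}-x_ix_j)/s$. If $s=\infty$, let $\tau$ be diagonal, with entry $1$ for a normal coordinate and $x_i$ for a gamma coordinate. Put $Y_j=\sum_i\tau_{ji}\partial_i$. Checking on monomials gives $\E[Y_jf(\xi)]=\E[(\xi_j-\E\xi_j)f(\xi)]$ for polynomials $f$. Moreover $Y_j\tau_{il}$ is symmetric in $i,j,l$. This is clear for $s=\infty$, and otherwise
\[
s^2Y_j\tau_{il}=x_i\delta_{ij}\delta_{il}-\delta_{ij}x_ix_l-\delta_{jl}x_jx_i-\delta_{li}x_lx_j+2x_ix_jx_l .
\]
For arrays of polynomials with $k$ indices, write
\[
\langle u,w\rangle=\sum\tau_{i_1j_1}\cdots\tau_{i_kj_k}u_{i_1\dots i_k}w_{j_1\dots j_k},
\qquad (Du)_{i_1i_2\dots i_k}=\partial_{i_1}u_{i_2\dots i_k}.
\]
Integrating $Y_j$ by parts and using $Y_j\tau_{il}=\sum_h\tau_{ih}\partial_h\tau_{jl}$, we get $\E\langle Du,w\rangle=\E\langle u,D^*w\rangle$, where
\[
(D^*w)_{j_2\dots j_k}=\sum_j(x_j-\E\xi_j-Y_j)w_{jj_2\dots j_k}
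-\sum_{a=2}^k\sum_{j,l}(\partial_{j_a}\tau_{jl})\,w_{jj_2\dots l\dots j_k}
\]
and $l$ stands in the place of $j_a$. Thus $D^*$ raises degrees by at most one. The quadratic part of $\tau_{jl}$ is $-x_jx_l/s$. So if $w$ is symmetric and homogeneous of degree $e$, the part of $D^*w$ of degree $e+1$ is
\[
\Big(1+\frac{e+2(k-1)}s\Big)\sum_jx_jw_{jj_2\dots j_k}.
\]
Take $w=D^kf$ with $f$ homogeneous of degree $N\ge k$. By Euler's identity the last expression is
\[
\Big(1+\frac{N+k-2}s\Big)(N-k+1)D^{k-1}f=\frac{\lambda_N-\lambda_{k-1}}{\lambda_1}D^{k-1}f .
\]
Hence $(D^*)^kD^k$ multiplies a polynomial of degree $N$ by $\prod_{i=0}^{k-1}\big((\lambda_N-\lambda_i)/\lambda_1\big)$, up to terms of lower degree. Being symmetric, it acts on $H_N$ as this scalar. With $W=y^\top\tau(\xi)y$, the choice $f(\xi)=g(X)$ gives
\begin{equation}\label{eq:W}
t_k(m)=v_1\cdots v_k\,\E[W^kg^{(k)}(X)^2].
\end{equation}

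It remains to identify \eqref{eq:W} with $T_k$. For polynomials $h$ put
\[
\Lambda_k(h)=v_1\cdots v_k\E[W^kh(X)]-\int h\gamma_k .
\]
By \eqref{eq:error} and \eqref{eq:partial}, $\sum_k(-1)^{k-1}t_k(m)=V(m)=\Var[g(X)]$. The same argument with Lemma~\ref{lma:zero} gives $\sum_k(-1)^{k-1}T_k=\Var[g(X)]$. Subtracting and polarizing, we obtain $\sum_k(-1)^k\Lambda_k(f^{(k)}g^{(k)})=0$ for all polynomials $f,g$. Applied to the formal series $e^{ax}$ and $e^{bx}$, this reads
\[
\sum_{k\ge1}\sum_{i\ge0}\frac{\Lambda_k(x^i)}{i!}(-ab)^k(a+b)^i=0 .
\]
The homogeneous polynomials $(ab)^k(a+b)^i$ are linearly independent, so every $\Lambda_k$ vanishes.
\end{proof}

\begin{exm}[Laplace distribution]
Let $X=\xi_1-\xi_2$ with $\xi_1,\xi_2$ standard exponential. Then $W=\xi_1+\xi_2$ is the sum of $|X|$ and an independent standard exponential variable. Formula \eqref{eq:W} gives $\Gamma_1(x)=1+|x|$ and $\Gamma_2(x)=1+|x|+x^2/2$, as computed in \cite{ERS}.
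\end{exm}

\begin{lma}[Representation on $\D_s$]\label{lma:general}
Let $0<s\le\infty$ and $n\ge2$. Suppose that the law of $X$ is in $\D_s$, that $\E|X|^n<\infty$ and that $g\in\mathcal H^n$. There is a sequence $m\ge0$ such that
\begin{equation}\label{eq:rep}
\Var[g(X)]=V(m),\qquad T_k=t_k(m)\quad(k<n),\qquad T_n\ge t_n(m).
\end{equation}
\end{lma}

\begin{proof}
\emph{Step 1: $\alpha$ has bounded support and $g$ is a polynomial.} In this case $\E e^{\epsilon|X|}<\infty$ for some $\epsilon>0$. Let $\xi^N$ be the vector of $P$-masses of the dyadic intervals of length $2^{-N}$ charged by $\alpha$, with one of them removed. If $s=\infty$, let it consist instead of $Z$ and the $G$-masses of these intervals, omitting the two adjacent to $0$. Each $\xi^N$ is a vector of the type in Lemma~\ref{lma:finite}.

The normalized restrictions of the random measure to the intervals are independent of $\xi^N$. This has two consequences. First, $X^N=\E[X\mid\xi^N]$ is affine in $\xi^N$; it tends to $X$ in every $L^q$, $q<\infty$, by martingale convergence. Second, conditioning on $\xi^N$ maps polynomials in $\xi^{N+1}$ to polynomials in $\xi^N$ without raising the degree, so $H_j(\xi^N)\subset H_j(\xi^{N+1})$.

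Let $H_j$ now denote the union of these spaces, and $\Pi_j$ the projection onto its closure. The $H_j$ are orthogonal and span a dense subspace of $L^2(\sigma(\xi^1,\xi^2,\dots))$. Apply Lemma~\ref{lma:finite} to $X^N$ and let $N\to\infty$. We find that $\Pi_jg(X)=0$ for $j>\deg g$, and that $T_k=t_k(m)$ with $m$ given by \eqref{eq:m}.

\emph{Step 2: $\alpha$ has bounded support and $g\in\mathcal H^n$.} By Lemma~\ref{lma:zero} we have $g(X)\in L^2$, so \eqref{eq:m} defines a sequence with $V(m)=\Var[g(X)]$. Fix $k\le n$ and an interior point $x_0$ of $I$. The measure $\gamma_k\,dx$ has an exponential moment, so there are polynomials $g_N$ with $T_k(g-g_N)\to0$. We may assume that $h=g-g_N$ vanishes at $x_0$ together with its first $k-1$ derivatives. For $x>x_0$, Taylor's formula and the Cauchy--Schwarz inequality give
\[
h(x)^2\le\frac{(x-x_0)^k}{k!}\int_{x_0}^xh^{(k)}(t)^2\frac{(x-t)^{k-1}}{(k-1)!}\,dt .
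\]
We have $\gamma_k\ge A_{k+1}(x_0)B_k$ to the right of $x_0$, and the left side is symmetric. Therefore $\E[h(X)^2|X-x_0|^{-k};X\ne x_0]\le CT_k(h)$. By H\"older's inequality, $g_N(X)\to g(X)$ in $L^{4/3}$.

By Step 1, the vectors $\big(\sqrt{b_k(\lambda_j)/v_j}\,\Pi_jg_N(X)\big)_{j\ge k}$ form a Cauchy sequence in $\bigoplus_j\overline{H_j}$, with squared norms $T_k(g_N)$. Testing against elements of $H_j\subset L^4$ shows that the limit is the same vector with $g$ in place of $g_N$. Thus $T_k(g)=t_k(m)$.

\emph{Step 3: general $\alpha$.} Separating the contribution of $\{|y|>R\}$, write $X=\rho_RX_R+W_R$. Here $\rho_R=P([-R,R])$ if $s<\infty$, and $\rho_R=1$ otherwise. The variable $X_R$ is of the type treated in Step 2, with index $s_R=s\alpha([-R,R])$, respectively $s_R=\infty$. It is independent of $(\rho_R,W_R)$, which tends to $(1,0)$ in probability as $R\to\infty$.

After a translation there is $c>0$ such that $\PP(X>c)$ and $\PP(X<-c)$ are positive. Choose $\epsilon_R\to0$ such that the event $\{\rho_R\ge1-\epsilon_R,\ |W_R|\le\epsilon_R\}$ has probability at least $\frac12$, and put
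\[
X_R'=\frac{1-\epsilon_R}{1+\epsilon_R/c}\,X_R .
\]
On that event, $X_R'>x\ge c$ implies $X>x$. Hence $\PP(X_R'>x)\le2\PP(X>x)$ for $x\ge c$. For $x<c$ we have $\PP(X'_R>x)\le\PP(X>x)/\PP(X>c)$. The left tails are treated in the same way.

So $X_R'\to X$ in law, and the tails of $X'_R$ are dominated by a fixed multiple of those of $X$. In particular $X_R'\in I$ almost surely. By \eqref{eq:T} and dominated convergence, the first $n$ terms of $g$ for the target $X_R'$ converge to those for $X$. So does the variance, because
\[
\Var[g(X)]=\iint g'(x)g'(y)A_1(x\wedge y)B_1(x\vee y)\,dx\,dy
\]
and the same integral with $|g'|$ in place of $g'$ is at most $T_1$.

Let $m^R$ be the sequences given by Step 2, and let $m$ be a pointwise limit of a subsequence. As $j\to\infty$, both $v_j$ and the $b_k(\lambda_j)$ with $k<n$ are $o(b_n(\lambda_j))$, uniformly in the index $s_R$ for large $R$. The corresponding sums therefore converge to those of $m$. Fatou's lemma gives the inequality for $k=n$.
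\end{proof}

\section{A moment problem and Bonferroni-type bounds}\label{sec:main}

Let $K_r\subset\R^r$ be the convex cone of all finite vectors $(t_1(m),\dots,t_r(m))$ with $m\ge0$. Each point of $K_r$ comes from a finitely supported $m$, because in finite dimension the barycentre of a probability measure carried by a set lies in the convex hull of that set.

\begin{lma}[Principal sequences]\label{lma:principal}
Let $r\ge0$ and $(T_1,\dots,T_r)\in K_r$. Among the sequences $m\ge0$ with $t_k(m)=T_k$ for $k\le r$, the quantity $t_{r+1}(m)$ attains its minimum. Every minimizer is supported by an admissible set $J$ with $|J|=r$, and satisfies $V(m)=S_J$.
\end{lma}

We call these minimizers \emph{$r$-principal}.

\begin{proof}
For $r=0$ the minimizer is $m=0$. For $r\ge1$, a minimizing sequence has a pointwise convergent subsequence. The constraints pass to the limit because $b_k(\lambda_j)=o(b_{r+1}(\lambda_j))$ for $k\le r$, and the limit is a minimizer by Fatou's lemma.

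If $m$ is a minimizer, there are no indices $j_0<\dots<j_r$ such that $m$ is positive at $j_r,j_{r-2},\dots$. Indeed, the divided difference at $\lambda_{j_0},\dots,\lambda_{j_r}$ has positive coefficients exactly at these indices. It annihilates $b_1,\dots,b_r$ and is positive on $b_{r+1}$. Subtracting a small multiple of it from $m$ would lower $t_{r+1}$.

In particular the support of $m$ is finite. Let $y_1$ be its largest point in $[2,\infty)$ and, as long as possible, let $y_{i+1}$ be its largest point in $[2,y_i-2]$. Let $J$ be the union of the pairs $\{y_i-1,y_i\}$, with the point $1$ added if it is in the support and not yet covered. Then $J$ is admissible and contains the support. Its largest, third largest, \dots\ elements belong to the support, so $|J|\le r$ by the previous paragraph. Enlarge $J$ to an admissible set of size $r$. Since $q_J(\lambda_j)=v_j$ on $J$, we get $V(m)=S_J$.
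\end{proof}

The extremal target $Z_s$ in $\D_s$ is $\mathrm{Bernoulli}(\frac12)$ for $s=0$, $\mathrm{Beta}(\frac s2,\frac s2)$ for $0<s<\infty$, and standard normal for $s=\infty$.

\begin{thm}[Optimal variance bounds]\label{thm:main}
Let $n\ge2$ and $g\in\mathcal H^n$. Suppose that either
\begin{itemize}
\item $s=0$, and $X$ is arbitrary, in the real, vector or lattice setting; or
\item $0<s\le\infty$, the law of $X$ is in $\D_s$, and $\E|X|^n<\infty$.
\end{itemize}
Then $(-1)^{|J|}(\Var[g(X)]-S_J)\ge0$ for every admissible $J$ with $|J|\le n$. That is,
\begin{equation}\label{eq:main}
L_n\le\Var[g(X)]\le U_n .
\end{equation}
These bounds are best possible: every number in $(L_n,U_n)$ equals $\Var[f(Z_s)]$ for some polynomial $f$ whose first $n$ terms \eqref{eq:T}, for the target $Z_s$, are $T_1,\dots,T_n$.
\end{thm}

\begin{proof}
By Lemmas~\ref{lma:zero} and \ref{lma:general} there is $m\ge0$ satisfying \eqref{eq:rep}. With $r=|J|\ge1$,
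\[
(-1)^r(\Var[g(X)]-S_J)=\sum_jm_j(-1)^r\big(v_j-q_J(\lambda_j)\big)+(-1)^{r-1}c_r(J)\big(T_r-t_r(m)\big).
\]
This is non-negative by \eqref{eq:error}, which proves \eqref{eq:main}.

For optimality, note first that every finitely supported $m'\ge0$ represents a polynomial $f$ of $Z_s$. If $s>0$, take $f=\sum_j\sqrt{v_jm_j'}\,\varphi_j$, where the $\varphi_j$ are the orthonormal polynomials of $Z_s$. If $s=0$, take $f'=2\sum_j\sqrt{m_j'}\,p_{j-1}$. So it suffices to show that $V$ takes every value in $(L_n,U_n)$ on the convex set
\[
\mathcal M=\{m'\ge0\text{ finitely supported}:\ t_k(m')=T_k\text{ for }k\le n\}.
\]
Assume $L_n<U_n$. Then there is no $r<n$ for which $m$ is $r$-principal and $t_{r+1}(m)=T_{r+1}$. Otherwise $m$ would be supported by admissible sets $J\subset J'$ of sizes $r$ and $r+1$, giving $S_J=V(m)=S_{J'}$ and $L_n=U_n$. We use this observation twice.

First, $(T_1,\dots,T_{n-1})$ is interior to $K_{n-1}$. If not, a supporting hyperplane gives a non-zero polynomial of degree at most $n-2$ which is non-negative at all $\lambda_j$, $j\ge1$, and vanishes wherever $m_j>0$. After multiplication by a power of $x-\lambda_1$, it has degree $n-2$ and a positive leading coefficient. It follows that $m$ is $(n-2)$-principal, which is excluded. Hence there is a finitely supported $m^*\ge0$ with $t_k(m^*)=T_k$ for $k<n$ and $m_1^*,\dots,m_{n-1}^*>0$.

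Second, if $m^\circ$ is $(n-1)$-principal, then $t_n(m^\circ)<T_n$. Indeed $t_n(m^\circ)\le t_n(m)\le T_n$, and equality throughout is excluded.

For small $\epsilon>0$, the sequence $m^\epsilon=(1-\epsilon)m^\circ+\epsilon m^*$ therefore has $\eta:=T_n-t_n(m^\epsilon)>0$. Let $e_j$ be the unit sequences, and let $l_1,\dots,l_{n-1}$ be the Lagrange basis polynomials for the nodes $\lambda_1,\dots,\lambda_{n-1}$. Consider
\[
m^\epsilon+\frac{\eta}{b_n(\lambda_N)}\Big(e_N-\sum_{j<n}l_j(\lambda_N)e_j\Big).
\]
The added sequence leaves $t_1,\dots,t_{n-1}$ unchanged and raises $t_n$ by $\eta$. Its $n$ entries tend to $0$ as $N\to\infty$. So the displayed sequence lies in $\mathcal M$ for large $N$, and $V(m^\circ)$ is in the closure of the interval $V(\mathcal M)$.

Since $\mathcal M$ is not empty, it also contains an $n$-principal sequence. By Lemma~\ref{lma:principal}, the closure of $V(\mathcal M)$ thus contains $S_J$ for an admissible set of size $n-1$ and for one of size $n$. One of these two values is at most $L_n$, and the other is at least $U_n$.
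\end{proof}

\begin{rmk}
By \eqref{eq:partial}, the bounds \eqref{eq:ers} correspond to the single choice $J=\{1,\dots,n\}$. Each $S_J$ is a quadratic form in $g$, so each bound extends to covariance matrices in the Loewner order. The extremal examples for $s=0$ are limits of examples with densities, since the moments of $\mathrm{Beta}(\epsilon,\epsilon)$ tend to those of $Z_0$. In the lattice setting, the uniform law on the two points $0,N$ with $N$ large plays the role of $Z_0$.
\end{rmk}

\begin{rmk}[Auxiliary functions]
The continuous expansion in \cite{ERS} allows increasing functions $h_k$, and replaces the derivatives by $g_k=g_{k-1}'/h_k'$. If all the $h_k$ equal $h$, its terms are those of $g\circ h^{-1}$ for the target $h(X)$, and Theorem~\ref{thm:main} applies.

For unrestricted $h_k$, the terms alone give nothing better than the partial sums. To see this, let $X$ be uniform on $[0,1]$, let $g$ be linear and increasing, and choose $h_k'=g_{k-1}'e^{-\theta_kx}$ with $\theta_k>0$. The remainder $R_{k-1}$ (with $R_0$ the variance) has the form $\iint\kappa(x,y)g_{k-1}'(x)g_{k-1}'(y)\,dx\,dy$, with $\kappa$ positive and symmetric. The $k$th term is the same integral with the additional factor $\cosh(\theta_k(x-y))$. So $R_0,\dots,R_n$ can be given arbitrary positive values.
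\end{rmk}

\begin{exm}[Bounds of order two and three]
For $s=0$ and $J=\{1,i,i+1\}$ we obtain \eqref{eq:three}. For $J=\{i,i+1\}$ we obtain \eqref{eq:ds} when $s=\infty$, and
\[
\Var[g(X)]\ge\frac{2T_1}{i(i+1)}-\frac{4T_2}{i^2(i+1)^2}
\]
when $s=1$. For any $s>0$, the inequality $(\sum m_j)^2\le\sum v_jm_j\sum m_j/v_j$ and \eqref{eq:rep} give
\begin{equation}\label{eq:cs}
T_1^2\le\Var[g(X)]\,\big(T_1+(2+2/s)T_2\big).
\end{equation}
\end{exm}

\begin{exm}[A divergent expansion]\label{ex:exp}
Let $X$ be standard exponential and $g(x)=e^{-4x}$. Then $T_k=\frac19(\frac{16}9)^k$ and $\Var[g(X)]=\frac{16}{225}\approx0.071$. The even partial sums in \eqref{eq:ers} are all negative, and the best odd one is $T_1\approx0.198$. The universal bound \eqref{eq:three} with $i=4$ gives $0.141$. For $s=\infty$, the sets $\{4,5\}$ and $\{1,7,8\}$ place the variance in $[0.043,0.102]$.
\end{exm}

\section{Carleman-type convergence}

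The next result applies in particular whenever $T_k\le C^k$, as in Example~\ref{ex:exp}.

\begin{thm}[Convergence]\label{thm:conv}
Suppose that the assumptions of Theorem~\ref{thm:main} hold for every $n$, and that
\begin{equation}\label{eq:carleman}
\sum_{k\ge1}\lambda_{k+1}^{-1/2}(1+T_{k+1})^{-1/(2k)}=\infty .
\end{equation}
Then $L_n\uparrow\Var[g(X)]$ and $U_n\downarrow\Var[g(X)]$.

For arbitrary targets the condition is sharp. If $a_k\ge1$ is non-decreasing and $\sum_k1/(ka_k)<\infty$, then there are two smooth functions of $Z_0$ with different variances and the same terms, which satisfy $T_{k+1}\le(Ca_k)^{2k}$ for some $C$ and all $k\ge1$.
\end{thm}

\begin{proof}
By \eqref{eq:rep}, $(T_1,\dots,T_r)\in K_r$ for every $r$. Let $m^r$ be $r$-principal and put $\nu_r=\sum_jm_j^r\delta_{\lambda_j}$. For $r>k$, the $k$th moment $\mu_k$ of $\nu_r$ does not depend on $r$. Distinguishing $x<2\lambda_{k+1}$ from $x\ge2\lambda_{k+1}$, we see that $x^k\le(2\lambda_{k+1})^k(1+b_{k+1}(x))$ at every $x=\lambda_j$, $j\ge1$. Hence
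\[
\mu_k\le(2\lambda_{k+1})^k(T_1+T_{k+1}).
\]
So \eqref{eq:carleman} implies Carleman's condition $\sum_k\mu_k^{-1/(2k)}=\infty$ for the moment problem on $[0,\infty)$. By the method of moments $\nu_r$ converges weakly, and therefore $V(m^r)$ converges. By Lemma~\ref{lma:principal}, $V(m^r)\le L_r$ for even $r$ and $V(m^r)\ge U_r$ for odd $r$. Together with \eqref{eq:main}, this proves the first claim.

For the second claim let $s=0$. Replacing $a_k$ by $\min(a_k,k)$, we may assume $a_k\le k$. Convolve the uniform densities on intervals of lengths $\epsilon/(ia_{\lceil i/5\rceil})$, $i\ge1$. For small $\epsilon$, and after a translation, this gives a probability density $\phi\in C_c^\infty(0,\pi)$ with $\|\phi^{(2k+2)}\|_\infty\le(Cka_k)^{2k+3}$; see \cite[Theorem 1.3.5]{Ho}.

Expand $\phi(\theta)=\sum_{j\ge1}\sigma_j\cos((j-\frac12)\theta)$. Then $\sigma_1>0$ and
\[
|\sigma_j|\le2\|\phi^{(2k+2)}\|_\infty(j-\tfrac12)^{-2k-2}.
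\]
Since $\phi$ vanishes near $0$ and $\lambda_j=(j-\frac12)^2-\frac14$, we have $t_k(\sigma)=0$ for all $k$. So the positive and negative parts $\sigma^\pm$ have the same $t_k$, while $V(\sigma^+)=\sigma_1>0=V(\sigma^-)$. They represent the smooth functions with $f_\pm'=2\sum_j(\sigma_j^\pm)^{1/2}p_{j-1}$. The bound on the terms follows from $b_{k+1}(\lambda_j)\le(j-\frac12)^{2k}/(k!)^2$.
\end{proof}

\section{Characterizations and log-concave targets}

We now show that the hypothesis on the target in Theorem~\ref{thm:main} is also necessary, at the level of moments. For a polynomial $g$ put
\[
M_s(g)=\sum_{k\ge1}(-1)^{k-1}\,k\,\frac{s+1}{s+k}\,T_k(g),
\]
where the fraction is $1$ if $s=\infty$. We write $(a)_k=a(a+1)\cdots(a+k-1)$.

\begin{thm}[Characterization]\label{thm:char}
Let $0<s\le\infty$, and let the real random variable $X$ have moments of all orders. The following are equivalent.
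\begin{enumerate}
\item[(a)] The bounds \eqref{eq:main} of index $s$ hold for all $n$ and all polynomials $g$.
\item[(b)] $M_s(g)\ge0$ for all polynomials $g$.
\item[(c)] $X$ has the same moments as a law in $\D_s$.
\end{enumerate}
If they hold for $s$, then they hold for every $s'\in(0,s)$.
\end{thm}

\begin{proof}
For polynomial $g$, the bounds involve only the moments of $X$. So (c) implies (a) by Theorem~\ref{thm:main}.

Let $g$ have degree $N$. By triangularity there is a unique real sequence $m$, supported by $\{1,\dots,N\}$, with $t_k(m)=T_k$ for all $k$. It satisfies $V(m)=\sum_k(-1)^{k-1}T_k=\Var[g(X)]$. For finite $s$ we have $kb_k(\lambda_j)=\binom{j-1}{k-1}(s+j)_{k-1}/(s+1)_{k-1}$, and the Pfaff--Saalsch\"utz formula gives
\begin{align}
M_{s'}(g)&=\sum_jm_j\;{}_3F_2(1-j,\,s+j,\,s'+1;\ s+1,\,s'+2;\ 1)\nonumber\\
&=\sum_jm_j\frac{(j-1)!\,(s-s')_{j-1}}{(s'+2)_{j-1}(s+1)_{j-1}}.\label{eq:saal}
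\end{align}
The case $s=\infty$ follows by taking limits in the coefficients. In particular $M_s(g)=m_1$. For $J=\{2,\dots,2N+1\}$, formula \eqref{eq:error} gives
\[
\Var[g(X)]-S_J=m_1\prod_{i\in J}(1-\lambda_1/\lambda_i),
\]
so (a) implies (b). If (c) holds, then $m\ge0$ by Lemma~\ref{lma:general} with $n=N+2$, and \eqref{eq:saal} gives (b) for every $s'<s$.

It remains to show that (b) implies (c). Let $s<\infty$, and define $a_1,a_2,\dots$ by the identity of formal power series
\begin{equation}\label{eq:mk}
\sum_{k\ge0}\frac{(s)_k}{k!}\E[X^k]z^k=\exp\Big(s\sum_{k\ge1}\frac{a_k}kz^k\Big).
\end{equation}
The $a_k$ are polynomials in the moments of $X$, and conversely. If $\alpha$ has all its moments, so does its Dirichlet mean, and \eqref{eq:mk} then holds with $a_k=\int y^kd\alpha$; see \cite{CR} and \cite[Section 3]{LP}. Let $\mathcal A$ be the linear functional on polynomials with $\mathcal A(1)=1$ and $\mathcal A(y^k)=a_k$. Let $\psi(y)=\E[g(\beta y+(1-\beta)X)]$, where $\beta\sim\mathrm{Beta}(1,s)$ is independent of $X$. We claim that
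\begin{equation}\label{eq:first}
M_s(g)=(s+1)\big(\mathcal A(\psi^2)-\mathcal A(\psi)^2\big).
\end{equation}

Suppose first that $X$ is the Dirichlet mean of a finitely supported $\alpha$. Then $M_s(g)=\|\Pi_1g(X)\|_2^2$ by Lemma~\ref{lma:finite}. The space $H_1$ consists of the variables $\int\phi\,dP$ with $\int\phi\,d\alpha=0$. Biasing $P$ by $P(\{y\})$ turns it into $\beta\delta_y+(1-\beta)P$. Therefore
\[
\E\Big[g(X)\int\phi\,dP\Big]=\int\phi\psi\,d\alpha,\qquad
\E\Big[\Big(\int\phi\,dP\Big)^2\Big]=\frac1{s+1}\int\phi^2d\alpha ,
\]
and \eqref{eq:first} follows in this case. For fixed $g$, both sides of \eqref{eq:first} are polynomials in $a_1,\dots,a_{2N}$. The moment vectors of finitely supported probability measures have non-empty interior in $\R^{2N}$, so \eqref{eq:first} holds for every $X$.

The linear map $g\mapsto\psi$ preserves degrees, so it is onto. Hence (b) implies $\mathcal A(\psi^2)\ge0$ for every polynomial $\psi$. By Hamburger's theorem the $a_k$ are the moments of a probability measure $\alpha$. By \eqref{eq:mk}, its Dirichlet mean has the moments of $X$.

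For $s=\infty$, put $\mathcal A(y^k)=\kappa_{k+2}/(k+1)!$ for $k\ge0$, where the $\kappa_k$ are the cumulants of $X$. Let $\psi(y)=\E[g'(X+y\zeta)]$, where $\zeta$ is an independent standard exponential variable. Suppose first that $X=c+\sum_iy_i\xi_i$, with independent gamma variables $\xi_i$ of shapes $\alpha_i$. Then $\mathcal A$ is integration against $\sum_i\alpha_iy_i^2\delta_{y_i}$, and $\mathrm{Cov}[\xi_i,g(X)]=\alpha_iy_i\psi(y_i)$. Therefore $M_\infty(g)=\|\Pi_1g(X)\|_2^2=\mathcal A(\psi^2)$. As before, this identity extends to every $X$, and (b) implies that $\mathcal A$ is integration against a finite positive measure $\nu$. The law in $\D_\infty$ with $c=\E X$, $\sigma^2=\nu(\{0\})$ and $\alpha(dy)=y^{-2}\nu(dy)$ on $\R\setminus\{0\}$ has the cumulants of $X$.
\end{proof}

\begin{thm}[Log-concave targets]\label{thm:lc}
Every law on $\R$ with a log-concave density belongs to $\D_1$. It therefore satisfies all the bounds of index $1$, as well as \eqref{eq:lc}. The constant $4$ in \eqref{eq:lc} cannot be lowered. In particular no $\D_s$ with $s>1$ contains all log-concave laws.
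\end{thm}

\begin{proof}
Suppose first that the density $p$ has compact support $[a,b]$. We invert \eqref{eq:mk} through the argument of the Cauchy transform, as is classical for $s=1$ \cite{Ke}. For $\mathrm{Im}\,z>0$ let $C(z)=\int p(x)(z-x)^{-1}dx$. The function $\theta=-\pi^{-1}\arg C$ is harmonic, with values in $(0,1)$. Its boundary values are $1$ on $(-\infty,a)$ and $0$ on $(b,\infty)$. On $(a,b)$, where $p$ is positive and locally Lipschitz, the Plemelj formula gives
\[
\pi\cot(\pi\theta(x))=\int_0^\infty\Big(\frac{p(x-t)}{p(x)}-\frac{p(x+t)}{p(x)}\Big)\frac{dt}t .
\]
By log-concavity, the first ratio is non-decreasing in $x$ and the second is non-increasing. So $\theta$ is non-increasing on the real line, and $\theta(x)=\alpha((x,\infty))$ almost everywhere for a probability measure $\alpha$ on $[a,b]$.

The bounded harmonic functions $-\arg C(z)$ and $\int\arg(z-y)\,\alpha(dy)$ have the same boundary values almost everywhere, so they coincide. Thus $\log C(z)+\int\log(z-y)\,\alpha(dy)$ is constant, and letting $z\to\infty$ shows that the constant is $0$. Expanding at infinity gives \eqref{eq:mk} with $s=1$ and $a_k=\int y^kd\alpha$. Hence $p$ is the density of the Dirichlet mean of $\alpha$.

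For general $p$, condition on $[-R,R]$ and let $R\to\infty$. The moments converge, so condition (b) of Theorem~\ref{thm:char} passes to the limit. A log-concave law has an exponential moment and is determined by its moments, so it belongs to $\D_1$. Inequality \eqref{eq:lc} is \eqref{eq:cs} with $s=1$.

Now let $p$ be proportional to $e^{\omega x}$ on $[0,1]$, and suppose that $T_1^2\le\Var[g(X)](T_1+cT_2)$ for all $g\in\mathcal H^2$. Take $g(x)=\chi(x)\sin(Nx)$ with $\chi\in C_c^\infty(0,1)$, and let $N\to\infty$. We obtain
\[
\Big(\int\chi^2\gamma_1\Big)^2\le c\int\chi^2p\int\chi^2\gamma_2 .
\]
Concentrating $\chi$ at a point gives $\gamma_1^2\le c\,p\,\gamma_2$ on $(0,1)$. As $x\downarrow0$, formula \eqref{eq:T} shows that
\[
\gamma_1(x)\sim p(0)\,\E[X]\,x,\qquad\gamma_2(x)\sim\tfrac14p(0)\,\E[X^2]\,x^2 .
\]
Hence $c\ge4\E[X]^2/\E[X^2]$, which tends to $4$ as $\omega\to\infty$. The last assertion follows from \eqref{eq:cs}.
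\end{proof}

\end{document}
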